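\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\LER}{\operatorname{LER}}

\title{Scalable Generalized Bicycle Codes\\ with Constant Rate and Almost Linear Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized bicycle (GB) codes are attractive quantum memories because all their checks are cyclic shifts of two patterns. Koukoulekidis, \v{S}imkovic, Leib and Pereira proposed to grow such codes algebraically, so that each code contains the connectivity of the previous one. Their scalable family has check weight $\Theta(n^{0.63\ldots})$, and we show that its distance is at most three after the first member. We introduce a different extension, which comes with a distance guarantee. Starting from any GB code, it gives a scalable family of binary GB codes with any prescribed rate below one, distance $n^{1-o(1)}$, check weight $n^{o(1)}$, and a positive threshold under depolarizing noise. A variant has check weight $n^{\epsilon}$ and distance $n/\mathrm{polylog}(n)$. Some growth of the weight is unavoidable, since a GB code of rate $R$ and check weight $w$ has distance at most $2(2/R)^{4w}$.
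\end{abstract}

\section{Introduction}

A quantum memory protects $k$ logical qubits by spreading them over $n$ physical qubits and measuring parity checks. Its cost and reliability are governed by the rate $k/n$, the minimum distance $d$, and the weight $w$ of the checks. Quantum low-density parity-check (LDPC) codes can have constant rate, linear distance and bounded weight at the same time~\cite{PK22,LZ22}. Hardware, however, also favors a simple, repetitive pattern of connections.

Generalized bicycle (GB) codes~\cite{MMM,KP13,PK21} have such a pattern. They are specified by two binary polynomials, and they and their bivariate relatives perform well at short lengths~\cite{PK21,Bravyi}. Koukoulekidis \emph{et al.}~\cite{KSLP} asked how a given GB code can be grown into a family. They multiply both polynomials by a common factor, enlarge the ring, and prove that the dimension does not drop. They call a family \emph{scalable} if each Tanner graph sits inside the next and the logical error rate improves along the family below a threshold. They construct nested codes of weight $\Theta(n^{\log_3 2})$, and leave distance guarantees as an open direction. As we show below, this kind of extension always has bounded distance.

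Several distance guarantees are known for other GB families. Wang and Pryadko~\cite{WP} obtain linear distance with $k=2$ and unrestricted weight, distance $\Omega(\sqrt n)$ with bounded weight, and distance $\sqrt n/\mathrm{polylog}(n)$ with constant rate. Aswanth \emph{et al.}~\cite{ADVK} obtain $k,d=\Theta(n^{1/3})$ at weight six. Covers and lifts produce larger codes with the local structure of a base code~\cite{SRB,HL}. On the negative side, bounded weight forces a polynomially small relative distance~\cite{WP,AGRSZ}. Moreover, GB codes with constant rate and linear distance would yield asymptotically good binary cyclic codes~\cite{WP}, whose existence is a long-standing question.

In this work, we show that scalability is compatible with the best possible exponents of dimension, distance and weight simultaneously. For any rate $R<1$, every GB code with $k>0$ is the first member of a scalable family whose later members satisfy
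\begin{equation}\label{eq:headline}
 k\ge Rn,\qquad d\ge n\,2^{-(\log n)^{3/4+o(1)}},\qquad w\le 2^{(\log n)^{3/4+o(1)}}.
\end{equation}
Both requirements of scalability are proved, including the threshold (Theorem~\ref{thm:main}). Even without scalability, we know of no earlier GB family that combines constant rate and subpolynomial weight with distance $n^{1/2+\Omega(1)}$. If weight $n^\epsilon$ is allowed, the distance becomes $n/\mathrm{polylog}(n)$ (Corollary~\ref{cor:fixed}).

Our extension \emph{adds} to each polynomial a Reed--Solomon-like check in a new variable, and it draws on several earlier ideas. Products of cyclic codes of coprime lengths are cyclic~\cite{BW}. Golowich and Guruswami~\cite{GG24,GG25} used homological and subsystem products, including products of Reed--Solomon codes, to obtain linear dimension and distance with sublinear weight, outside the GB class. Their distance proofs rest on product expansion, which Bafna and Vyas~\cite{BV} studied for subgroups of coprime orders. Gay and Jeronimo~\cite{GJ} and Chen \emph{et al.}~\cite{CHLT} recently established it for any fixed number of Reed--Solomon codes on suitable norm-one sets. The proof in Ref.~\cite{CHLT} uses Frobenius twists and low-degree polynomial hulls, and these two ideas also underlie our Theorem~\ref{thm:cover}. We need a growing number of factors of very different sizes, so we prove the required statement directly. The threshold comes from a tower of quantum Hamming codes, following Yamasaki and Koashi~\cite{YK}.

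Section~\ref{sec:prelim} fixes notation and explains the limitation of the earlier extension. Section~\ref{sec:ext} presents the new extension and its parameters. Section~\ref{sec:thr} treats the threshold. Section~\ref{sec:scal} assembles the scalable family and bounds the necessary connectivity from below. Section~\ref{sec:concl} concludes, and the appendix proves the geometric statement behind the distance bound.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Generalized bicycle codes}

Logarithms are in base two. Let $G$ be a cyclic group of order $\ell$, so that $\FF_2[G]\cong\FF_2[x]/(x^\ell-1)$. Two elements $a,b\in\FF_2[G]$, with circulant matrices $A,B$, define the GB code with
\[
 H_X=(A\,|\,B),\qquad H_Z=(B^T|A^T).
\]
It has length $n=2\ell$, check weight $w=\wt a+\wt b$, and dimension $k=2\dim\FF_2[G]/(a,b)$~\cite{PK21}. A product of cyclic groups of pairwise coprime orders is cyclic, so we may use several variables.

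A $Z$-type operator is a pair $(u,v)\in\FF_2[G]^2$, and its syndrome is $au+bv$. We call it a \emph{cycle} if the syndrome is zero. We call it a \emph{boundary} if it is a stabilizer, that is, a multiple of $(b,a)$. The matrices $H_X$ and $H_Z$ agree up to permutations of rows and columns. Hence $d$ is the least weight of a cycle that is not a boundary, and $X$ errors can be decoded in the same way as $Z$ errors.

Let $\KK$ be the algebraic closure of $\FF_2$, and suppose that $\ell$ is odd. We evaluate elements of $\FF_2[G]$ at the $\ell$ characters $\chi:G\to\KK^*$. A function $u$ on the characters comes from an element of $\FF_2[G]$ exactly when $u(\chi^2)=u(\chi)^2$ for all $\chi$. The constant coefficient of that element is $\sum_\chi u(\chi)$. Working one character at a time gives the following two facts.
\begin{itemize}
\item The dimension $k$ is twice the number of common zeros of $a$ and $b$.
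\item A cycle $(u,v)$ is a boundary if and only if $u$ and $v$ vanish at all these common zeros.
\end{itemize}

\subsection{Scalability}

Under depolarizing noise of rate $p$, each qubit independently suffers each of $X,Y,Z$ with probability $p/3$. We write $\LER(\Q,p)$ for the failure probability of an optimal decoder with perfect syndromes. If $k>0$ and $p\le3/4$, then
\begin{equation}\label{eq:lerlow}
 \LER(\Q,p)\ge(p/3)^n.
\end{equation}
Indeed, the identity and a nontrivial logical operator have the same syndrome, and no decoder corrects both.

\begin{definition}[following Ref.~\cite{KSLP}]\label{def:scal}
A family $\Q_1,\Q_2,\dots$ is \emph{scalable} if
\begin{enumerate}
\item the Tanner graph of $\Q_m$ is a subgraph of that of $\Q_{m+1}$, with vertex types preserved, and
\item there is $p_{\rm th}>0$ such that $\LER(\Q_{m+1},p)<\LER(\Q_m,p)$ for all $m$ and all $0<p<p_{\rm th}$.
\end{enumerate}
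\end{definition}

We will obtain the first condition in a strong form. A pair $(a',b')$ over $G'\supseteq G$ \emph{extends} $(a,b)$ if the coefficients of $a',b'$ on $G$ are those of $a,b$. The larger Tanner graph then consists of $|G'|/|G|$ copies of the smaller one, together with edges between different copies. This relation is transitive.

\subsection{Extension by a common factor}

Algorithm~1 of Ref.~\cite{KSLP} replaces $(a,b)$ by $(\mu a,\mu b)$ in a larger ring. The cycle used in the next proof appears in Ref.~\cite{WP}.

\begin{proposition}\label{prop:nogo}
Let $a,b\in\FF_2[x]$ have degree less than $\ell$ and not both be zero. For every polynomial $\mu$ and every $\ell'\ge\ell$, the GB code $(\mu a,\mu b)$ modulo $x^{\ell'}-1$ has $k=0$ or $d\le2\ell$. In the scalable family of Ref.~\cite{KSLP}, every member after the first has $d\le3$.
\end{proposition}

\begin{proof}
Write $(a,b)=\gamma(\alpha,\beta)$ with $\alpha,\beta$ coprime. Then $(\beta,\alpha)$ is a cycle of weight at most $2\ell$. If it is a boundary, then $(\beta,\alpha)=t\mu\gamma(\beta,\alpha)$ for some $t$, and B\'ezout's identity gives $t\mu\gamma=1$. The ideal $(\mu a,\mu b)$ is then the whole ring, so $k=0$.

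In the scalable family, each member after the first is defined modulo $x^{3L}-1$ for some $L$, and both polynomials are multiples of $1+x^L$. Thus $(1+x^L+x^{2L},0)$ is a cycle. It is not a boundary, because multiples of $1+x^L$ have even weight.
\end{proof}

\section{Algebraic extension of GB codes}\label{sec:ext}

\subsection{Construction methodology}

Each step adjoins two cyclic factors. The large factor, of order $2^s-1$, carries two checks that are nonzero on disjoint intervals of frequencies. Such intervals are not defined over $\FF_2$. The small factor supplies the missing field of coefficients, so that the resulting polynomials are binary.

\begin{algorithm}[ht]
\caption{One additive extension step}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Inputs:} $a,b\in\FF_2[G]$ with $|G|$ odd; a prime $q\ge11$; an integer $c\ge1$.
\State Let $q^\nu$ be the largest power of $q$ dividing $2^{q-1}-1$. Set $s=q^c$, $N=2^s-1$ and $r=q^{c+\nu+1}$. Let $E$ be the least even integer with $E\ge N/q^2$.
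\State Take cyclic groups $\langle y\rangle$ and $\langle x\rangle$ of orders $r$ and $N$. Set
\[
 S=\textstyle\sum_{i=0}^{q^2-1}y^{ir/q^2},\qquad \theta=S+y^{r/q^2}.
\]
Call a character $\psi$ of $\langle y\rangle$ \emph{active} if $S(\psi)=0$.
\State For each active $\psi$, choose a generator $\zeta_\psi$ of $\FF_{2^s}^*$ and $\lambda_\psi\in\FF_{2^q}\setminus\FF_2$, such that $\zeta_{\psi^2}=\zeta_\psi^2$ and $\lambda_{\psi^2}=\lambda_\psi^2$. For $0\le j<N$, let $(\psi,j)$ be the character of $\langle y\rangle\times\langle x\rangle$ that extends $\psi$ by $x\mapsto\zeta_\psi^j$.
\State Set $f(\psi,j)=\lambda_\psi$ for $j<E$, and $g(\psi,j)=\lambda_\psi$ for $j\ge N-E$. Let all other values of $f$ and $g$ be zero.
\Statex \textbf{Output:} $a'=\theta(a+f)+yS$ and $b'=\theta(b+g)$, over $G\times\langle y\rangle\times\langle x\rangle$.
\end{algorithmic}
\end{algorithm}

We check that Algorithm~\ref{alg} is well defined. The inactive characters are those trivial on $y^{r/q^2}$, and they form a fraction $q^{-2}$ of all characters. An active $\psi$ has order $q^t$ with $t\ge c+\nu$. By lifting the exponent, the order of $2$ modulo $q^t$ is a multiple of $q^{t-\nu}$. So the orbit of $\psi$ under squaring has length divisible by $s$, and the choices in line~3 can be made freely at one point of each orbit. The square of the character $(\psi,j)$ is $(\psi^2,j)$, so $f$ and $g$ are binary polynomials.

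We also record that
\begin{equation}\label{eq:sizes}
 q^3\le r\le q^{c+1}2^q,\qquad N/q^2\le E\le 2N/q^2.
\end{equation}
At active characters, $\theta\ne0$ and $yS=0$. At inactive characters, $\theta=0$ and $yS\neq0$.

\subsection{Dimension and distance guarantees}

The distance bound rests on the following statement, which we prove in Appendix~\ref{app}. Counting coefficients already gives a low-degree polynomial that vanishes on a small set. The content of the theorem is that the polynomial can be chosen to avoid the origin.

\begin{theorem}\label{thm:cover}
There is an absolute constant $C$ with the following property. Let $s_1,\dots,s_D$ be pairwise coprime positive integers, and let $e_1,\dots,e_D$ be positive integers. For every $X\subseteq\prod_i\FF_{2^{s_i}}^*$ with $|X|\le\prod_ie_i$, there is $F\in\KK[x_1,\dots,x_D]$ such that $F$ vanishes on $X$, $F(0)\ne0$, and
\[
 \deg_{x_i}F\le 2^{CD^2}\Bigl(1+\log\prod_le_l\Bigr)^D e_i\qquad\text{for all }i.
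\]
\end{theorem}

Some arithmetic hypothesis is needed. If $D=2$ and $s_1=s_2$, a polynomial of small degree that vanishes on many points of the diagonal vanishes on the whole diagonal, including the origin.

\begin{theorem}\label{thm:params}
Let $(a_0,b_0)$ be a GB code of rate $R_0>0$ over a group of odd order $\ell$. Let $q_1<\dots<q_D$ be primes congruent to $3$ modulo $8$, with $q_1>\max(\ell,10)$, and let $c_1,\dots,c_D\ge1$. Apply Algorithm~\ref{alg} successively with $(q_1,c_1),\dots,(q_D,c_D)$, and put $\Gamma=\prod_ir_i$. Then each output is a GB code that extends its input. The last one has length $n=2\ell\,\Gamma\prod_iN_i$ and satisfies
\begin{align}
 k/n&\ge R_0(1-6/q_1),\label{eq:rate}\\
 w&\le4D\,\Gamma\max_iN_i,\label{eq:weight}\\
 n/d&\le2\ell\,\Gamma^2\,2^{(C+1)D^3}(\log n)^{D^2}.\label{eq:dist}
\end{align}
\end{theorem}

\begin{proof}
Write $(a_i,b_i)$ for the $i$-th output and $w_i$ for its weight.

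\emph{The groups are cyclic.} The $N_i$ are pairwise coprime because the $s_i$ are. Modulo a prime factor of $N_i$, the order of $2$ is a nontrivial power of $q_i$. That prime therefore exceeds $q_i>\ell$. It also differs from every $q_j$, since $2$ is a quadratic nonresidue modulo $q_j$ and so has even order. Hence $\ell,r_1,N_1,\dots,r_D,N_D$ are pairwise coprime.

\emph{Each output extends its input.} The constant coefficient of $\theta$ is $1$, and that of $yS$ is $0$. The constant coefficients of $\theta f$ and $\theta g$ both equal $\sum_{\psi\text{ active}}E\,\theta(\psi)\lambda_\psi$, which is zero because $E$ is even.

\emph{Zeros.} The values of $a_{i-1}$ and $b_{i-1}$ lie in the field generated by the characters of the previous group. All prime factors of its degree over $\FF_2$ are smaller than $q_i$. So this field meets $\FF_{2^{q_i}}$ only in $\FF_2$, and no $\lambda_\psi$ of step $i$ can cancel one of these values. For active $\psi$ it follows that
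\begin{align*}
 a_i(\chi,\psi,j)=0&\iff a_{i-1}(\chi)=0\text{ and }j\ge E_i,\\
 b_i(\chi,\psi,j)=0&\iff b_{i-1}(\chi)=0\text{ and }j<N_i-E_i.
\end{align*}
For inactive $\psi$, the value of $a_i$ is nonzero. Thus every common zero of $a_D,b_D$ lies over a common zero $\chi_0$ of $a_0,b_0$ and over active characters $\psi_1,\dots,\psi_D$. With these fixed, $a_D$ and $b_D$ are functions of $j=(j_1,\dots,j_D)$, and
\begin{equation}\label{eq:zeros}
 a_D(j)=0\iff j_i\ge E_i\ \ \forall i,\qquad\quad b_D(j)=0\iff j_i<N_i-E_i\ \ \forall i.
\end{equation}

\emph{Rate.} Step $i$ multiplies the rate by $(1-q_i^{-2})(1-2E_i/N_i)\ge1-5q_i^{-2}$. Since $5\sum_iq_i^{-2}\le6/q_1$, Eq.~\eqref{eq:rate} follows.

\emph{Weight.} The polynomials $\theta f$ and $\theta g$ involve only the two new variables, and $\theta,S$ have at most $q^2$ terms. Hence $w_i\le r_iw_{i-1}+3r_iN_i$, and so $w_D\le\Gamma(w_0+3\sum_iN_i)$. As $w_0\le2\ell\le N_1$, Eq.~\eqref{eq:weight} follows.

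\emph{Distance.} Let $(u,v)$ be a cycle that is not a boundary. Then $u$ or $v$ is nonzero at a common zero. Suppose first that $u$ is, and fix the corresponding $\chi_0,\psi_1,\dots,\psi_D$. As a function of $j$,
\[
 u(j)=\sum_{h\in\supp u}\gamma_h\,z_h^{\,j},\qquad \gamma_h\in\KK^*,\quad z_h\in\prod_i\FF_{2^{s_i}}^*,
\]
where $z^j=\prod_iz_i^{j_i}$.

Consider the box $\mathcal B=\{j:0\le j_i<N_i-E_i\ \forall i\}$. By Eq.~\eqref{eq:zeros}, $b_D$ vanishes on $\mathcal B$, so the cycle condition reads $a_D(j)u(j)=0$ there. Hence $u$ vanishes on $\mathcal B$ wherever some $j_i<E_i$. Choose $j^*\in\mathcal B$ coordinatewise minimal subject to $u(j^*)\ne0$. Then $j^*_i\ge E_i$ for all $i$, and
\begin{equation}\label{eq:corner}
 u(j^*-\xi)=0\qquad\text{for all }\xi\ne0\text{ with }0\le\xi_i\le E_i.
\end{equation}

Put $\tau=2^{CD^2}(\log n)^D$, $I=\{i:E_i\ge\tau\}$, and $e_i=\lfloor E_i/\tau\rfloor$ for $i\in I$. We claim that $\wt u\ge\prod_{i\in I}e_i$. This is clear if $I$ is empty. Otherwise, if the claim fails, apply Theorem~\ref{thm:cover} to the points $z_h^{-1}$, projected to the coordinates in $I$. It gives $F=\sum_\xi F_\xi x^\xi$ in these coordinates, with $\xi_i\le E_i$, $F_0\ne0$, and $F(z_h^{-1})=0$ for all $h$. By Eq.~\eqref{eq:corner},
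\[
 0=\sum_h\gamma_h\,z_h^{\,j^*}F(z_h^{-1})=\sum_\xi F_\xi\,u(j^*-\xi)=F_0\,u(j^*)\ne0,
\]
a contradiction.

If instead $v$ is nonzero at a common zero, use the box on which $a_D$ vanishes, a maximal $j^*$, and the points $z_h$. The same argument then bounds $\wt v$. In both cases
\[
 d\ge\prod_{i=1}^D\frac{E_i}{2\tau}\ge\frac{\prod_iN_i}{\Gamma\,(2\tau)^D},
\]
by Eq.~\eqref{eq:sizes}. This gives Eq.~\eqref{eq:dist}.
\end{proof}

The input may have any rate below one. For odd $\ell$, the \emph{all-ones code} $a_0=b_0=\sum_{h\in G}h$ has rate $1-1/\ell$.

\begin{corollary}\label{cor:fixed}
For all $R<1$ and $0<\epsilon<1$, there are arbitrarily long binary GB codes with
\[
 k\ge Rn,\qquad w\le n^\epsilon,\qquad d\ge n/(\log n)^{O(1/\epsilon^2)}.
\]
\end{corollary}

\begin{proof}
Take an all-ones code of rate above $R$, and put $D=\lceil3/\epsilon\rceil$. Fix primes $q_1,\dots,q_D$ as in Theorem~\ref{thm:params}, large enough that Eq.~\eqref{eq:rate} gives rate at least $R$. Apply Dirichlet's simultaneous approximation theorem to the numbers $\log q_1/\log q_i$. It gives arbitrarily large exponents $c_i$ for which all $s_i=q_i^{c_i}$ are within a factor $2$ of one another. Then $\max_iN_i\le n^{2/D+o(1)}$, and $\Gamma=O((\log n)^D)$ by Eq.~\eqref{eq:sizes}. Now use Eqs.~\eqref{eq:weight} and~\eqref{eq:dist}.
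\end{proof}

\section{Threshold analysis for extended codes}\label{sec:thr}

Distance $n^{1-o(1)}$ does not by itself give a threshold, and the usual argument for LDPC codes needs bounded weight. We therefore concatenate with a few Hamming codes, in a way that preserves both the GB form and the extension relation.

Let $(a,b)$ be a GB code over $G$ of odd order. Let $\sigma\ge5$ be a prime such that $M=2^\sigma-1$ is coprime to $|G|$. Take a cyclic group $H=\langle z\rangle$ of order $M$ and a generator $\omega$ of $\FF_{2^\sigma}^*$. Let $\eta,\eta'\in\FF_2[H]$ be the idempotents that equal $1$ exactly at the characters $z\mapsto\omega^{2^i}$ and $z\mapsto\omega^{-2^i}$, respectively. These two sets of $\sigma$ characters are disjoint, because $2$ has odd order modulo $M$. Put $\eta_0=1+\eta+\eta'$.

Both $\eta$ and $\eta'$ have even weight, so they have cyclic shifts $\tilde\eta,\tilde\eta'$ with constant coefficient zero. We define, over $G\times H$,
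\[
 \cL_\sigma(a,b)=(\eta_0a+\tilde\eta,\ \eta_0b+\tilde\eta').
\]

Call a random $Z$ error \emph{$p$-stochastic} if its support contains any given set $U$ of qubits with probability at most $p^{|U|}$. Let $\varphi(\Q,p)$ be the least failure probability that a single decoder guarantees against all such errors. Minimum-weight decoding fails only if there are at least $d/2$ errors. Therefore
\begin{equation}\label{eq:phi}
 \LER(\Q,p)\le2\varphi(\Q,p),\qquad \varphi(\Q,p)\le(np)^{d/2}\quad\text{if }np\le1.
\end{equation}

\begin{lemma}\label{lem:layer}
Let $\Q$ be the code $(a,b)$.
\begin{enumerate}
\item $\cL_\sigma\Q$ extends $\Q$. If $\Q'$ extends $\Q$ and has length coprime to $M$, then $\cL_\sigma\Q'$ extends $\cL_\sigma\Q$.
\item $\cL_\sigma$ multiplies the rate by $1-2\sigma/M$ and does not decrease the distance.
\item $\varphi(\cL_\sigma\Q,p)\le M\,\varphi(\Q,(Mp)^2)$.
\end{enumerate}
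\end{lemma}

\begin{proof}
The constant coefficient of $\eta_0$ is $M-2\sigma\equiv1\pmod2$. Part~1 now follows from the definition of $\cL_\sigma$.

Split $\FF_2[G\times H]$ by the idempotents $\eta,\eta',\eta_0$. On the first two summands the pair becomes $(\text{unit},0)$ and $(0,\text{unit})$, so every cycle there is a boundary. On the third, a basis of $\eta_0\FF_2[H]$ splits an operator into $M-2\sigma$ operators on $\Q$. Each of these is supported within the projection to $G$ of the original support. This proves part~2.

For part~3, write an error as $u=\sum_{h\in G}h\,u_h$ and $v=\sum_{h\in G}h\,v_h$, with blocks $u_h,v_h\in\FF_2[H]$. The syndrome determines every $\eta u_h$ and $\eta'v_h$. In each block, apply a correction of least weight that cancels this value. The shifts of $\eta$ are distinct and nonzero, as are those of $\eta'$. So every block with at most one error is restored exactly.

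The $\eta$ and $\eta'$ components of the residual error are now cycles, hence boundaries. Its $\eta_0$ component consists of $M-2\sigma$ errors on $\Q$ with known syndromes. Each is supported on the blocks that contained at least two errors, and is therefore $(Mp)^2$-stochastic. Decode each one and take a union bound.
\end{proof}

\section{Scalable quantum codes}\label{sec:scal}

We can now address the question raised in Ref.~\cite{KSLP}, in a form that takes the quality of the codes into account:
\begin{center}
\emph{How much connectivity does a scalable GB family need\\ in order to have both a high rate and a large distance?}
\end{center}
The next theorem shows that $n^{o(1)}$ connections per qubit are enough.

\begin{theorem}\label{thm:main}
Let $\Q_1$ be any GB code with $k_1>0$, and let $R<1$. There is a family $\Q_1,\Q_2,\dots$ of binary GB codes such that:
\begin{enumerate}
\item The codes $\Q_m$ with $m\ge2$ satisfy Eq.~\eqref{eq:headline}, and $n_{m+1}=n_m^{1+o(1)}$.
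\item $\Q_{m+1}$ extends $\Q_m$ for all $m\ge2$. This also holds for $m=1$ if $n_1/2$ is odd and $R<k_1/n_1$.
\item There are a constant $\Lambda$ and numbers $\delta_m=n_m^{1-o(1)}$ such that
\[
 \LER(\Q_m,p)\le(4\Lambda p)^{\delta_m/2}\qquad\text{for }m\ge2,\ p\le1/(4\Lambda).
\]
\item The family is scalable in the sense of Definition~\ref{def:scal}.
\end{enumerate}
\end{theorem}

\begin{proof}
If $n_1/2$ is odd and $R<k_1/n_1$, let $\cP_0=\Q_1$. Otherwise, let $\cP_0$ be an all-ones code that is longer than $\Q_1$ and has rate above $R$. Its check matrices have no zero entries, so its Tanner graph contains that of $\Q_1$. Let $\ell$ be the order of the group of $\cP_0$.

Fix a large $P>\max(\ell,10)$. Let $q_1<q_2<\cdots$ be the primes above $P$ that are congruent to $3$ modulo $8$. Let $\sigma_1<\sigma_2<\cdots$ be those congruent to $1$ modulo $8$, and put $M_j=2^{\sigma_j}-1$. The argument at the start of the proof of Theorem~\ref{thm:params} shows that the $M_j$ are coprime to one another and to $\ell$, the $r_i$ and the $N_i$.

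Let $\cP_D$ be the code of Theorem~\ref{thm:params} obtained from $\cP_0$ with all $c_i=3$. Write $n'_D$ and $d'_D$ for its length and distance. Put $J=\lceil\log\log n'_D\rceil$ and
\[
 \widehat\cP_D=\cL_{\sigma_1}\cL_{\sigma_2}\cdots\cL_{\sigma_J}\cP_D,
\]
and let $\hat n_D$ be the length of this code. We take $\Q_m=\widehat\cP_{D_0+m-2}$ and $\delta_m=d'_{D_0+m-2}$ for $m\ge2$, where $D_0$ is sufficiently large.

\emph{Parameters.} By Eq.~\eqref{eq:rate} and Lemma~\ref{lem:layer}, the rate of $\widehat\cP_D$ is at least that of $\cP_0$ times $(1-6/P)\prod_{j\ge1}(1-2\sigma_j/M_j)$. This exceeds $R$ if $P$ is large enough.

Write $q=q_D$ and let $D\to\infty$. The prime number theorem for arithmetic progressions gives $D=\Theta(q/\log q)$, $q_{D+1}/q_D\to1$ and $\sigma_j=O(j\log j)$. Since $\log N_i\sim q_i^3$, Eq.~\eqref{eq:sizes} yields
\[
 \log n'_D=\Theta(q^4/\log q),\qquad\log\Gamma=O(q^2),\qquad\log\prod_{j\le J}M_j=O(\log^3q).
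\]
If $\cP_D$ has weight $w'$, then $\widehat\cP_D$ has weight at most $(w'+2)\prod_{j\le J}M_j$. Its distance is at least $d'_D$. Hence Eqs.~\eqref{eq:weight} and~\eqref{eq:dist} give
\begin{equation}\label{eq:loss}
 \log w=O(q^3),\qquad\log(\hat n_D/d'_D)=O(q^2+D^3+D^2\log q)=o(q^3).
\end{equation}
Also $\log(\hat n_{D+1}/\hat n_D)=O(q^3)$. As $q^3=(\log\hat n_D)^{3/4+o(1)}$, statement~1 follows.

\emph{Nesting.} The code $\cP_{D+1}$ extends $\cP_D$, and $J$ is nondecreasing in $D$. By part~1 of Lemma~\ref{lem:layer}, applying any additional layers to $\cP_{D+1}$ still gives an extension of $\cP_D$. Applying the $J$ common layers to both codes then shows that $\widehat\cP_{D+1}$ extends $\widehat\cP_D$. Likewise, $\widehat\cP_{D_0}$ extends $\cP_0$. This proves statement~2 and the first condition of Definition~\ref{def:scal}.

\emph{Threshold.} Set $p_0=p$ and $p_j=(M_jp_{j-1})^2$. The product $\Lambda=\prod_{j\ge1}M_j^{2^{1-j}}$ converges, and $p_j\le(\Lambda p)^{2^j}$. Since $n'_D\le2^{2^J}$, for $p\le1/(4\Lambda)$ we have
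\[
 n'_D\,p_J\le(2\Lambda p)^{2^J}\le2\Lambda p\le1.
\]
Part~3 of Lemma~\ref{lem:layer} and Eq.~\eqref{eq:phi} now give, for large $D$,
\[
 \LER(\widehat\cP_D,p)\le2\Bigl(\prod_{j\le J}M_j\Bigr)(2\Lambda p)^{d'_D/2}\le(4\Lambda p)^{d'_D/2}.
\]
This is statement~3.

Finally, $\hat n_{D+1}\ge N_{D+1}\hat n_D$ and $\log N_{D+1}\sim q_{D+1}^3$. By Eq.~\eqref{eq:loss}, $d'_{D+1}\ge4\hat n_D$ for all large $D$. So if $D_0$ is large enough, $\delta_{m+1}\ge4n_m$ for all $m\ge1$. For $0<p<p_{\rm th}=1/(48\Lambda^2)$, Eq.~\eqref{eq:lerlow} then gives
\[
 \LER(\Q_{m+1},p)\le(4\Lambda p)^{2n_m}<(p/3)^{n_m}\le\LER(\Q_m,p).
\]
This proves statement~4.
\end{proof}

The check matrices in Theorem~\ref{thm:main} have density $n^{-1+o(1)}$, compared with $\Theta(n^{-0.36\ldots})$ in Ref.~\cite{KSLP}. The weight cannot be made bounded, even if scalability is dropped. The next bound is in the spirit of the locality bounds of Refs.~\cite{BPT,WP,AGRSZ}, with an explicit dependence on $w$.

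\begin{proposition}\label{prop:lower}
A GB code of rate $0<R<1$ and check weight $w$ has $d\le2(2/R)^{4w}$. In particular, constant rate and distance $n^{\Omega(1)}$ require $w=\Omega(\log n)$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be an ideal of $\FF_2[G]$ of codimension $R\ell$, and let $Y\subseteq G$. Some $R\ell$ elements of $G$ form a basis modulo $\mathcal I$, and so does each translate of this set. By averaging, some translate meets $Y$ in at least $R|Y|$ elements. Hence the elements of $\mathcal I$ supported on $Y$ form a space of dimension at most $(1-R)|Y|$. This applies to $(a,b)$ and to its image under $h\mapsto h^{-1}$.

Let $X_j$ be the set of products of at most $j$ elements of $\supp a\cup\supp b$ and their inverses. Consider the $2|X_j|$ qubits indexed by $X_j$. Their columns in $H_X$ lie in the first ideal, their columns in $H_Z$ lie in the second, and all these columns are supported on $X_{j+1}$. So both submatrices have rank at most $(1-R)|X_{j+1}|$.

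Take the first $j\ge0$ with $(1-R)|X_{j+1}|<|X_j|$. On these qubits, the cycles have dimension greater than $|X_j|$ and the boundaries have dimension less than $|X_j|$. Hence $d\le2|X_j|$.

By the choice of $j$, we have $|X_j|\ge(1-R)^{-j}$. With $t=\sqrt{1-R}\le1-R/2$,
\[
 |X_j|\le\binom{j+2w}{j}\le t^{-j}(1-t)^{-2w}\le|X_j|^{1/2}(2/R)^{2w}.
\]
Thus $|X_j|\le(2/R)^{4w}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Replacing a common factor by an additive term turns the algebraic extension of GB codes into a construction with a distance guarantee. Any GB code can be grown into a scalable family with rate close to one, distance $n^{1-o(1)}$ and check weight $n^{o(1)}$. The family has a threshold, and its logical error rate decays as $\exp(-n^{1-o(1)})$ below it.

These results are asymptotic. The codes are far too long for present devices, and consecutive lengths differ by a factor $n^{o(1)}$ rather than by the factor $3$ of Ref.~\cite{KSLP}. The threshold we prove is very small and assumes perfect syndrome measurements. We do not give an efficient decoder.

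Several questions remain. At constant rate and almost linear distance, the least possible weight lies between $\Omega(\log n)$ and $2^{(\log n)^{3/4+o(1)}}$. A better dependence on $D$ in Theorem~\ref{thm:cover} is a natural first step towards closing this gap. It would also be useful to find an efficient decoder, and to learn whether additive extensions with small factors give good codes at practical lengths.

\begin{thebibliography}{99}
\bibitem{PK22} P. Panteleev and G. Kalachev, Asymptotically good quantum and locally testable classical LDPC codes, STOC (2022).
\bibitem{LZ22} A. Leverrier and G. Z\'emor, Quantum Tanner codes, FOCS (2022).
\bibitem{MMM} D. J. C. MacKay, G. Mitchison and P. L. McFadden, Sparse-graph codes for quantum error correction, IEEE Trans. Inf. Theory 50, 2315 (2004).
\bibitem{KP13} A. A. Kovalev and L. P. Pryadko, Quantum Kronecker sum-product low-density parity-check codes with finite rate, Phys. Rev. A 88, 012311 (2013).
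\bibitem{PK21} P. Panteleev and G. Kalachev, Degenerate quantum LDPC codes with good finite length performance, Quantum 5, 585 (2021).
\bibitem{Bravyi} S. Bravyi \emph{et al.}, High-threshold and low-overhead fault-tolerant quantum memory, Nature 627, 778 (2024).
\bibitem{KSLP} N. Koukoulekidis, F. \v{S}imkovic IV, M. Leib and F. R. F. Pereira, Small quantum codes from algebraic extensions of generalized bicycle codes, arXiv:2401.07583.
\bibitem{WP} R. Wang and L. P. Pryadko, Distance bounds for generalized bicycle codes, arXiv:2203.17216.
\bibitem{ADVK} T. Aswanth, S. Dang, G. K. Verma and N. Kashyap, Weight-6 generalized bicycle codes with growing dimension and minimum distance, arXiv:2611.37930.
\bibitem{SRB} B. C. B. Symons, A. Rajput and D. E. Browne, Sequences of bivariate bicycle codes from covering graphs, arXiv:2511.13560.
\bibitem{HL} Y. Hirasaki and J. Y. Lee, Lifting lifted product codes, arXiv:2607.28621.
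\bibitem{AGRSZ} F. Arnault, P. Gaborit, W. Rozendaal, N. Saussay and G. Z\'emor, A variant of the Bravyi--Terhal bound for arbitrary boundary conditions, arXiv:2502.04995.
\bibitem{BW} H. O. Burton and E. J. Weldon, Cyclic product codes, IEEE Trans. Inf. Theory 11, 433 (1965).
\bibitem{GG24} L. Golowich and V. Guruswami, Quantum LDPC codes of almost linear distance via homological products, arXiv:2411.03646.
\bibitem{GG25} L. Golowich and V. Guruswami, Near-asymptotically-good quantum codes with transversal CCZ gates and sublinear-weight parity-checks, arXiv:2510.06798.
\bibitem{BV} M. Bafna and N. Vyas, preprint (2026), as discussed in Ref.~\cite{CHLT}.
\bibitem{GJ} W. Gay and F. G. Jeronimo, Asymptotically good quantum locally testable codes, arXiv:2609.20780.
\bibitem{CHLT} Y. Chen, M. M.-Y. Huang, Y. Liu and E.-C. Tang, Cubical sheaf complexes with constant expansion with applications to asymptotically good qLTCs, arXiv:2609.28028.
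\bibitem{YK} H. Yamasaki and M. Koashi, Time-efficient constant-space-overhead fault-tolerant quantum computation, Nat. Phys. 20, 247 (2024).
\bibitem{BPT} S. Bravyi, D. Poulin and B. Terhal, Tradeoffs for reliable quantum information storage in 2D systems, Phys. Rev. Lett. 104, 050503 (2010).
\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer (1998), Secs.~8.4 and 12.3.
\bibitem{Chardin} M. Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique, Bull. Soc. Math. France 117, 305 (1989).
\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press (1998), Sec.~2.3.
\bibitem{CP} M. Chardin and P. Philippon, R\'egularit\'e et interpolation, J. Algebraic Geom. 8, 471 (1999).
\end{thebibliography}

\appendix

\section{Supplementary analytical results}\label{app}

This appendix proves Theorem~\ref{thm:cover}. We cover $X$ by a few sets, each consisting of isolated zeros of low-degree equations. Each such set is then separated from the origin by interpolation.

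\subsection{Preliminaries}

Let $V_t$ be the space of polynomials in $\KK[x_1,\dots,x_D]$ of degree at most $te_i$ in each $x_i$. Embed $\KK^D$ in a larger affine space by the nonconstant monomials of $V_1$. Then $V_t$ consists of the restrictions of polynomials of total degree at most $t$. Degrees of varieties always refer to this embedding. In particular, $\deg\KK^D=D!\prod_ie_i$.

For $Y\subseteq\KK^D$, let $H_Y(t)$ be the dimension of the restriction of $V_t$ to $Y$. A \emph{$t$-locus} is the common zero set of a subset of $V_t$. A finite set $\Sigma$ is \emph{$t$-independent} if $H_\Sigma(t)=|\Sigma|$. In that case it has a Lagrange basis $(L_P)_{P\in\Sigma}$ in $V_t$.

We use three standard results, all valid in any characteristic.
\begin{itemize}
\item \emph{B\'ezout's inequality}~\cite{Fulton}. Let $W$ be irreducible of dimension $j$, and let $f\in V_t$ not vanish identically on $W$. Then $W\cap\{f=0\}$ is empty or has pure dimension $j-1$, and its degree is at most $t\deg W$. The degrees of the irreducible components of a $t$-locus sum to at most $t^D\deg\KK^D$.
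\item \emph{Chardin's bound}~\cite{Chardin}. A variety $Y$ of pure dimension $j$ satisfies $H_Y(t)\le\deg Y\binom{t+j}{j}$.
\item \emph{Wiebe's lemma}~\cite{BH}. Suppose that $P$ is an isolated common zero of $f_1,\dots,f_D$, and that $f_i=\sum_lh_{il}\,(x_l-P_l)$. Then $\det(h_{il})$ is nonzero in the local ring at $P$ modulo $(f_1,\dots,f_D)$.
\end{itemize}

The next two lemmas are versions of the interpolation estimates of Chardin and Philippon~\cite{CP}. We include proofs for the spaces $V_t$.

\begin{lemma}\label{lem:points}
\begin{enumerate}
\item Any set $\Sigma$ of isolated points of a $t$-locus is $Dt$-independent.
\item If $\Sigma$ is $t$-independent and $Q\notin\Sigma$, then some element of $V_{t+1}$ vanishes on $\Sigma$ but not at $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, take $D$ general linear combinations $f_1,\dots,f_D$ of the equations. Each point of $\Sigma$ is an isolated common zero of these. Divided differences give
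\[
 f_i(x)-f_i(y)=\sum_lh_{il}(x,y)(x_l-y_l),
\]
where each $h_{il}$ lies in $V_t$ as a polynomial in $y$. So $\Delta=\det(h_{il})$ lies in $V_{Dt}$ as a polynomial in $y$.

For $P\in\Sigma$, let $\mathcal O_P$ be the local ring at $P$ modulo $(f_1,\dots,f_D)$. By Cramer's rule, $\Delta(x,P)(x_l-P_l)\in(f_1,\dots,f_D)$ for all $l$. Hence $\Delta(x,P)$ is zero in $\mathcal O_{P'}$ for $P'\ne P$. By Wiebe's lemma, it is nonzero in $\mathcal O_P$.

Suppose that $\sum_P\alpha_Pf(P)=0$ for all $f\in V_{Dt}$. Then $\sum_P\alpha_P\Delta(x,P)=0$ as a polynomial in $x$. Its image in $\mathcal O_P$ shows that $\alpha_P=0$.

For part~2, the polynomial $1-\sum_PL_P$ vanishes on $\Sigma$. If it also vanishes at $Q$, then $L_P(Q)\ne0$ for some $P$. In that case take $(x_l-P_l)L_P$, where $Q_l\ne P_l$.
\end{proof}

\begin{lemma}\label{lem:hilbert}
Let $j\ge1$. For $i=1,2$, let $Y_i$ be a union of $j$-dimensional irreducible components of a $t$-locus $Z_i$. If $Y=Y_1\cup Y_2$ is nonempty and $T\ge6D^2t$, then
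\[
 H_Y(T)>\frac12\deg Y\binom{T+j}{j}.
\]
\end{lemma}

\begin{proof}
Choose general $z_1,\dots,z_j\in V_1$. By Bertini's theorem, their common zeros on $Y$ form a set $\Sigma$ of $\deg Y$ smooth points, at each of which $z_1,\dots,z_j$ are local coordinates on $Y$. The set $\Sigma$ avoids any prescribed subvariety of dimension less than $j$. So each point of $\Sigma_i=\Sigma\cap Y_i$ lies on only one component of $Z_i$, and is isolated in the $t$-locus $Z_i\cap\{z=0\}$. By Lemma~\ref{lem:points}, each $\Sigma_i$ is $Dt$-independent.

For $P\in\Sigma$ and each $i$, there is an element of $V_{Dt+1}$ that vanishes on $\Sigma_i\setminus\{P\}$ but not at $P$. It is a Lagrange polynomial if $P\in\Sigma_i$, and otherwise comes from part~2 of Lemma~\ref{lem:points}. At least one of the two lies in $V_{Dt}$. Their product shows that $\Sigma$ is $\rho$-independent, where $\rho=2Dt+1$.

Let $(L_P)$ be a Lagrange basis of $\Sigma$ in $V_\rho$. The products $z^\mu L_P$ with $|\mu|\le T-\rho$ lie in $V_T$, and they are linearly independent on $Y$. Indeed, in a nontrivial relation, take a term $z^\mu L_P$ with $|\mu|$ least. In the expansion at $P$, no other term can cancel its leading monomial $z^\mu$. Hence
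\[
 H_Y(T)\ge\deg Y\binom{T-\rho+j}{j}\ge\deg Y\binom{T+j}{j}\Bigl(1-\frac{j\rho}{T+1}\Bigr).
\]
The last factor exceeds $1/2$, because $2j\rho\le6D^2t\le T$.
\end{proof}

\subsection{Lowering the dimension}

A \emph{flat} is a subset of $\KK^D$ on which the coordinates in some nonempty set $I$ are free and the others are fixed. We allow $I=\{1,\dots,D\}$. A set $X\subseteq\prod_i\FF_{2^{s_i}}^*$ is \emph{light} if each flat contains at most $\prod_{i\in I}e_i$ of its points. Subsets of light sets are light. Put $\kappa=6D^24^D$.

The next lemma is the only place where the coprimality of the $s_i$ is used.

\begin{lemma}\label{lem:cut}
Let $X$ be light, and let $W$ be an irreducible component of a $t$-locus, with $\dim W\ge1$. Then some element of $V_{\kappa t}$ vanishes on $X\cap W$ but not identically on $W$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, there is $\beta>0$ such that $s_i$ divides $\beta+i$ for all $i$. The bijection
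\[
 \Psi(x_1,\dots,x_D)=\bigl(x_1^{2^{\beta+1}},\dots,x_D^{2^{\beta+D}}\bigr)
\]
of $\KK^D$ fixes every point of $X$.

Let $f\in V_T$ for some $T$. Since $\KK$ is perfect of characteristic two, $f\circ\Psi$ is the $2^\beta$-th power of an element of $V_{2^DT}$. Similarly, the $2^{\beta+D}$-th power of $f\circ\Psi^{-1}$ is an element of $V_{2^DT}$. Thus $\Psi$ is a homeomorphism in the Zariski topology. The variety $W'=\Psi^{-1}(W)$ is a component of a $2^Dt$-locus and has the same dimension $j$ as $W$. Both $W'$ and $\Psi(W)$ contain $X\cap W$.

Suppose first that $W'\ne W$, and put $T=6D^22^Dt$. By Lemma~\ref{lem:hilbert},
\[
 H_{W\cup W'}(T)>\min(\deg W,\deg W')\binom{T+j}{j}.
\]
By Chardin's bound, some $f\in V_T$ therefore vanishes on one of $W,W'$ but not on the other. If $f$ vanishes on $W'$, it is the required polynomial. Otherwise, $f\circ\Psi^{-1}$ vanishes on $\Psi(W)$ but not on $\Psi(W')=W$. Its $2^{\beta+D}$-th power then has the required properties and lies in $V_{\kappa t}$.

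Suppose now that $W'=W$. We show that $W$ is a flat. Let $I$ be any minimal set of coordinates that are algebraically dependent on $W$. The closure of the projection of $W$ to $\KK^I$ is a hypersurface $\{f=0\}$, where $f$ is irreducible and involves every variable in $I$. This hypersurface is invariant under $\Psi$, so $f\circ\Psi$ is a constant multiple of a power $f^\mu$. Comparing degrees in $x_i$ gives $\mu=2^{\beta+i}$ for every $i\in I$. Hence $|I|=1$.

It follows that the coordinates that are not constant on $W$ are algebraically independent, so $W$ is a flat. If $I_0$ is its set of free coordinates, then
\[
 H_W(1)=\prod_{i\in I_0}(e_i+1)>|X\cap W|,
\]
because $X$ is light. The required polynomial therefore exists in $V_1$.
\end{proof}

Say that $X$ is \emph{$(t,j)$-thin} if it lies in a $t$-locus that has dimension at most $j$ at every point of $X$.

\begin{lemma}\label{lem:thin}
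Let $X$ be light and $(t,j)$-thin, with $j\ge1$, and put $T=4D\kappa t$. Then $X$ is a union of at most $2+\log(t^D\deg\KK^D)$ sets that are $(T,j-1)$-thin.
\end{lemma}

\begin{proof}
Let $Z$ be a locus as in the definition, and let $Y_0$ be the union of its $j$-dimensional components. The set $X\setminus Y_0$ is $(T,j-1)$-thin.

Suppose that $Y_i$ is defined and nonempty. Put $X_i=X\cap Y_i$, and let $Z_i$ be the common zero set of all elements of $V_T$ that vanish on $X_i$. Then $X_i\subseteq Z_i\subseteq Z$. Let $Y_{i+1}$ be the union of the $j$-dimensional components of $Z$ that lie in $Z_i$.

A component of $Z_i$ through a point of $X_i$ has dimension at most $j$. If its dimension is $j$, it is a component of $Z$, and so lies in $Y_{i+1}$. Hence $X_i\setminus Y_{i+1}$ is $(T,j-1)$-thin.

Apply Lemma~\ref{lem:cut} and B\'ezout's inequality to each component of $Y_i$. This places $X_i$ in a variety of pure dimension $j-1$ and degree at most $\kappa t\deg Y_i$. If $Y_{i+1}$ is nonempty, Lemma~\ref{lem:hilbert} and Chardin's bound give
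\[
 \frac12\deg Y_{i+1}\binom{T+j}{j}<H_{Y_{i+1}}(T)\le H_{Z_i}(T)=H_{X_i}(T)\le\kappa t\deg Y_i\binom{T+j-1}{j-1}.
\]
The ratio of the two binomial coefficients is $(T+j)/j>4\kappa t$. So $\deg Y_{i+1}<\frac12\deg Y_i$.

Since $\deg Y_0\le t^D\deg\KK^D$, at most $1+\log(t^D\deg\KK^D)$ of the $Y_i$ are nonempty. The sets $X\setminus Y_0$ and $X_i\setminus Y_{i+1}$ cover $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

Put $L=\log\prod_ie_i$, and suppose first that $X$ is light. It is $(1,D)$-thin, since it lies in $\KK^D$. Apply Lemma~\ref{lem:thin} $D$ times, and let $t_*=(4D\kappa)^D=2^{O(D^2)}$. This covers $X$ by at most
\[
 \bigl(2+D\log t_*+\log D!+L\bigr)^D\le2^{O(D^2)}(1+L)^D
\]
sets that are $(t_*,0)$-thin. None of them contains the origin. By Lemma~\ref{lem:points}, each is contained in the zero set of an element of $V_{Dt_*+1}$ that is nonzero at the origin. The product of these elements has degree at most $2^{C_0D^2}(1+L)^De_i$ in $x_i$, for an absolute constant $C_0\ge1$.

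For general $X$, we use induction on $D$, with $C=C_0+1$. When $D=1$, the set $X$ is light by hypothesis. For $D>1$, let $I$ be a nonempty proper set of coordinates. Call a flat with free coordinates $I$ \emph{heavy} if it contains more than $\prod_{i\in I}e_i$ points of $X$. Such flats are disjoint, so there are fewer than $\prod_{i\notin I}e_i$ of them. Their fixed coordinates form a subset of $\prod_{i\notin I}\FF_{2^{s_i}}^*$. By induction, some polynomial in the variables outside $I$ vanishes on all these flats and not at the origin. Its degree in $x_i$ is at most $2^{C(D-1)^2}(1+L)^De_i$.

The points of $X$ that lie on no heavy flat form a light set. Multiply the polynomial for this set by the polynomials for all the sets $I$. The product vanishes on $X$ and not at the origin. Its degree in $x_i$ is at most
\[
 \bigl(2^{C_0D^2}+2^{D+C(D-1)^2}\bigr)(1+L)^De_i\le2^{CD^2}(1+L)^De_i,
\]
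because $C\ge2$ makes each of the two summands at most $2^{CD^2-1}$. \qed

\end{document}
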